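\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\id}{\operatorname{id}}
\newcommand{\inter}[1]{{#1}^\circ}
\newcommand{\Fix}{\operatorname{Fix}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}
\title[Krasnoselskii iterates in Thompson's metric]{A telescoping proof of convergence for Krasnoselskii iterates in Thompson's metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lins proved that the Krasnoselskii iterates of a condensing, Thompson metric nonexpansive map on the interior of a normal cone converge whenever the map has a fixed point. We give a short, elementary proof. A telescoping sum shows that the distance between consecutive iterates tends to zero, with no assumption of compactness or normality, and convergence then follows from the definition of a condensing map. The same summation gives a short proof of Lins's criterion for an order-preserving, subhomogeneous map to have a nonempty, bounded fixed point set.
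\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a self-map of the interior $\inter{C}$ of a normal, closed cone, and suppose that $f$ does not increase distances in Thompson's metric $d_T$ \cite{Thompson63}. The orbits of $f$ may fail to converge even when there is a fixed point, as the map $x \mapsto 1/x$ on $(0,\infty)$ shows. The remedy proposed by Krasnoselskii \cite{Krasnoselskii55} for norm nonexpansive maps is to iterate an average such as $g = \alpha f + (1-\alpha)\id$ with $0<\alpha<1$. Ishikawa \cite{Ishikawa76} and Edelstein and O'Brien \cite{EdOB78} justified this method in arbitrary Banach spaces. Their theorems do not apply to $f$, which need not be nonexpansive in norm. On the standard cone in $\mathbb{R}^n$ one can work with geometric means instead, as Gaubert and Stott do in \cite{GaSt}.

Lins \cite[Theorem 3.1]{Lins23} showed that the linear average succeeds on every normal cone: if $f$ has a fixed point and is condensing with respect to either the norm or $d_T$, then every orbit of $g$ converges. His proof, which builds on his treatment of order-preserving maps in \cite{Lins22}, has two parts. The first shows that $g$ is condensing. For $d_T$ this takes a theorem on sums of maps \cite[Theorem 2.5]{Lins23}, which rests on results of Herzog and Kunstmann \cite{HeKu14} and of Lawson and Lim \cite{LaLi12}. The second part uses the fact, going back to Freudenthal and Hurewicz \cite{FrHu36}, that $g$ is an invertible isometry of the omega limit set of a relatively compact orbit. A positive functional that realizes the diameter of this set is followed along backward orbits, and a recurrence argument shows that the diameter is zero.

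In Section \ref{sec:Kras} we prove the theorem without either part. We add up the inequalities that define $d_T(x_n,x_{n+1})$ along a long block of a bounded orbit $x_n = g^n(x_0)$. The sum telescopes and shows that $d_T(x_n,x_{n+1}) \to 0$ (Proposition \ref{prop:steps}). After that, the condensing hypothesis can be applied to $f$ itself. The only outside fact we need about cones is that $d_T$ is a complete metric inducing the norm topology.

In Section \ref{sec:Order} we apply the same summation to the characterization of bounded fixed point sets in \cite[Theorem 4.1]{Lins23}. The main task there is to find points with $f(x) \gg x$ and $f(y) \ll y$. Lins obtains them as fixed points of two perturbations of $f$, whose iterates he compares with those of $f$. We show that such points already occur among the Krasnoselskii iterates of $f$.

Several of the ingredients are borrowed. The plan of proving asymptotic regularity first and using compactness afterwards is classical in normed spaces, and so is the idea of examining a long block of steps of nearly equal length \cite{BrPe66,EdOB78,GoKi83,Ishikawa76}. Inequality \eqref{slack} below is a uniform relative of the type K condition of Jiang \cite{Jiang96}, as it is used in \cite[Lemma 3.3]{Lins22}. What we add is the summation in the order of the cone, which yields both Proposition \ref{prop:steps} and the implication (a)$\Rightarrow$(b) of Theorem \ref{thm:bounded}.

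\section{Preliminaries} \label{sec:Prelim}

\subsection{Cones and Thompson's metric}

Throughout, $X \ne \{0\}$ is a real Banach space and $C \subset X$ is a \emph{closed cone}, that is, a closed convex set with $tC \subseteq C$ for $t \ge 0$ and $C \cap (-C) = \{0\}$. Its interior $\inter{C}$ is always assumed to be nonempty. The relations $x \le y$ and $x \ll y$ mean $y - x \in C$ and $y-x \in \inter{C}$, and $[x,y] = \{z : x \le z \le y\}$. Note that $0 \ll x \le y$ implies $0 \ll y$.

For $x,y \in \inter{C}$, let $M(x/y)$ be the least $\beta>0$ with $x \le \beta y$, and let $m(x/y) = M(y/x)^{-1}$. \emph{Thompson's metric} is $d_T(x,y) = \log \max\{M(x/y),M(y/x)\}$, so that
$$d_T(x,y) \le \log \beta \quad \Longleftrightarrow \quad x \le \beta y \ \text{ and } \ y \le \beta x.$$
Thus a set $A \subset \inter{C}$ is $d_T$-bounded exactly when there is a $K \ge 1$ such that $x \le Ky$ for all $x,y \in A$. In that case $A \subseteq [K^{-1}x,Kx] \subset \inter{C}$ for each $x \in A$.

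The cone is \emph{normal} if, for some constant $\kappa$, the relation $0 \le x \le y$ implies $\|x\| \le \kappa\|y\|$. For a normal cone, $(\inter{C},d_T)$ is complete and carries the norm topology \cite[Lemma 3]{Thompson63}. The intervals $[K^{-1}x,Kx]$ are then bounded and complete in both metrics. Moreover, if $x,y \in \inter{C}$ and $-\epsilon x \le y-x \le \epsilon x$ with $0 \le \epsilon<1$, then
\begin{equation} \label{close}
d_T(x,y) \le -\log(1-\epsilon) \quad \text{and} \quad \|y-x\| \le (2\kappa+1)\epsilon\|x\|.
\end{equation}
The first bound comes from $(1-\epsilon)x \le y \le (1-\epsilon)^{-1}x$, and the second from $0 \le y-x+\epsilon x \le 2\epsilon x$.

Both of our proofs depend on the following observation.

\begin{lemma} \label{lem:sum}
Let $0<\theta<1$, and let $v_0,v_1,\ldots \in C$ satisfy $v_{k+1} \ge \theta v_k$ for all $k$. Then for every $N \ge 1$,
$$v_N \ge \frac{\theta^N}{N}\,(v_0+\cdots+v_{N-1}).$$
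\end{lemma}

\begin{proof}
Average the inequalities $v_N \ge \theta^{N-k}v_k \ge \theta^N v_k$ over $0 \le k<N$.
\end{proof}

\subsection{Measures of noncompactness}

\emph{Kuratowski's measure of noncompactness} of a bounded set $A$ in a metric space is the infimum $\mu(A)$ of the numbers $d>0$ such that finitely many sets of diameter at most $d$ cover $A$. It vanishes exactly when $A$ is totally bounded. A continuous map $f:\inter{C} \to \inter{C}$ is \emph{$\mu$-condensing} if $\mu(f(A))<\mu(A)$ for each bounded $A \subset \inter{C}$ with $\mu(A)>0$. As in \cite{Lins23}, we write $\gamma$ for $\mu$ when the metric is given by the norm, and $\tau$ when it is $d_T$.

\section{Krasnoselskii iteration} \label{sec:Kras}

A map $f:\inter{C} \to \inter{C}$ is \emph{$d_T$-nonexpansive} if $d_T(f(y),f(z)) \le d_T(y,z)$ for all $y,z \in \inter{C}$. Given such a map, fix $0<\alpha<1$ and put $\theta = 1-\alpha$ and $g = \alpha f+\theta \id$. The \emph{Krasnoselskii iterates} of a point $x_0 \in \inter{C}$ are $x_n = g^n(x_0)$.

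If $d_T(y,z) \le \log\beta$, then $\beta f(y)-f(z) \ge 0$, and therefore
\begin{equation} \label{slack}
\beta g(y)-g(z) \ \ge\ \theta(\beta y-z) \ \ge\ 0.
\end{equation}
Since $y$ and $z$ can be exchanged, $g$ is $d_T$-nonexpansive. In particular, $d_T(x_n,p)$ is nonincreasing for every fixed point $p$ of $f$, so the iterates are $d_T$-bounded when a fixed point exists.

\begin{theorem}[Lins] \label{thm:Kras}
Suppose that $C$ is normal and that $f:\inter{C} \to \inter{C}$ is a $d_T$-nonexpansive map which is $\gamma$-condensing or $\tau$-condensing. Let $0<\alpha<1$ and $x_0 \in \inter{C}$. If $f$ has a fixed point in $\inter{C}$, or more generally if the Krasnoselskii iterates $x_n$ are $d_T$-bounded, then $x_n$ converges to a fixed point of $f$, both in $d_T$ and in norm.
\end{theorem}

We first show that the steps of the iteration become small. Here $C$ need not be normal and $f$ need not be condensing.

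\begin{proposition} \label{prop:steps}
If $f:\inter{C} \to \inter{C}$ is $d_T$-nonexpansive and the Krasnoselskii iterates $x_n$ are $d_T$-bounded, then $d_T(x_n,x_{n+1}) \to 0$.
\end{proposition}

\begin{proof}
The numbers $\beta_n = \exp d_T(x_n,x_{n+1})$ are nonincreasing, because $g$ is nonexpansive. Suppose that $\beta_n \ge 1+\delta$ for all $n$, where $\delta>0$. Choose $K$ such that $x_i \le Kx_j$ for all $i,j$, and an integer $N \ge K(K+1)/\delta$.

Fix $n$. Let $y,z$ be the points $x_n,x_{n+1}$ in either order, and put
$$y_k = g^k(y), \qquad z_k = g^k(z), \qquad v_k = \beta_n y_k-z_k.$$
Since $d_T(y_k,z_k) \le \log\beta_n$, inequality \eqref{slack} gives $v_{k+1} \ge \theta v_k \ge 0$. The differences $y_k-z_k$ telescope, so
$$\sum_{k=0}^{N-1} v_k = (\beta_n-1)\sum_{k=0}^{N-1} y_k \pm (x_n-x_{n+N}) \ \ge\ \Bigl(\frac{N\delta}{K}-K\Bigr)y_N \ \ge\ y_N,$$
where we used that every iterate lies in $[K^{-1}y_N,Ky_N]$. By Lemma \ref{lem:sum}, $v_N \ge c\,y_N$ with $c = \theta^N/N$. In other words, $z_N \le (\beta_n-c)y_N$. This holds for both orders of $y$ and $z$, so $\beta_{n+N} \le \beta_n-c$. As $N$ and $c$ do not depend on $n$, we get $1 \le \beta_{jN} \le \beta_0-jc$ for every $j$, which is impossible.
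\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Kras}]
Let $\rho$ be the metric, either the norm distance or $d_T$, for which $f$ is condensing, and let $\mu$ be its measure of noncompactness. The sets $A = \{x_n : n \ge 0\}$ and $f(A)$ are $d_T$-bounded, hence norm bounded. With $\beta_n$ as above, put $\epsilon_n = (\beta_n-1)/\alpha$. Since $f(x_n)-x_n = (x_{n+1}-x_n)/\alpha$ and $1-\beta_n^{-1} \le \beta_n-1$, we have
$$-\epsilon_n x_n \le f(x_n)-x_n \le \epsilon_n x_n.$$
Proposition \ref{prop:steps} says that $\epsilon_n \to 0$, so $\rho(x_n,f(x_n)) \to 0$ by \eqref{close}.

Consequently, for every $\epsilon>0$, the $\epsilon$-neighborhoods of the sets in a finite cover of $f(A)$ cover all but finitely many points of $A$. Hence $\mu(A) \le \mu(f(A))$, which forces $\mu(A) = 0$. Thus $A$ is a totally bounded subset of a complete interval $[K^{-1}x_0,Kx_0]$, and a subsequence of $x_n$ converges to some $p \in \inter{C}$. By continuity, $\rho(p,f(p)) = 0$. Then $d_T(x_n,p)$ is nonincreasing, so the whole sequence converges to $p$.
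\end{proof}

\section{Bounded fixed point sets of order-preserving maps} \label{sec:Order}

We call $f:\inter{C} \to \inter{C}$ \emph{order-preserving} when $x \le y$ implies $f(x) \le f(y)$, and \emph{subhomogeneous} when $f(tx) \le tf(x)$ for all $x \in \inter{C}$ and $t \ge 1$. A map with both properties is $d_T$-nonexpansive, since $x \le \beta y$ with $\beta \ge 1$ gives $f(x) \le \beta f(y)$. We write $\Fix(f)$ for its fixed point set. Its upper and lower \emph{Collatz-Wielandt numbers} are
$$r(f) = \inf_{x \in \inter{C}} M(f(x)/x) \quad \text{and} \quad \lambda(f) = \sup_{x \in \inter{C}} m(f(x)/x).$$
The cone $C$ is \emph{regular} if all decreasing sequences in $C$ converge.

\begin{theorem}[Lins] \label{thm:bounded}
Suppose that $C$ is normal and that $f:\inter{C} \to \inter{C}$ is order-preserving and subhomogeneous. Assume that $C$ is regular, or that $f$ is $\gamma$-condensing or $\tau$-condensing. Then these conditions are equivalent.
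\begin{enumerate}[(a)]
\item The set $\Fix(f)$ is nonempty and $d_T$-bounded.
\item $f(x) \gg x$ and $f(y) \ll y$ for some $x,y \in \inter{C}$.
\item $r(f)<1<\lambda(f)$.
\end{enumerate}
\end{theorem}

We use the Krasnoselskii iterates with $\alpha = \tfrac12$. The next lemma is the usual method of monotone iteration, together with a lower bound on the steps.

\begin{lemma} \label{lem:monotone}
In the setting of Theorem \ref{thm:bounded}, let $x_0 \in \inter{C}$ and $\sigma \in \{1,-1\}$ satisfy $\sigma(f(x_0)-x_0) \ge 0$. Then the vectors
$$v_k = \sigma(x_{k+1}-x_k) = \tfrac{\sigma}{2}(f(x_k)-x_k)$$
satisfy $v_{k+1} \ge \tfrac12 v_k \ge 0$. If the iterates $x_k$ are $d_T$-bounded, they converge to a fixed point of $f$.
\end{lemma}

\begin{proof}
We have $v_{k+1} = \tfrac12 v_k+\tfrac{\sigma}{2}(f(x_{k+1})-f(x_k))$. If $v_k \ge 0$, then the last term lies in $C$ because $f$ is order-preserving. This proves the first claim by induction. When $f$ is condensing, the second claim follows from Theorem \ref{thm:Kras}. Suppose instead that $C$ is regular and that the iterates lie in $[K^{-1}x_0,Kx_0]$. One of the sequences $x_k$ and $Kx_0-x_k$ is decreasing in $C$, so $x_k$ converges to a point of this interval, and the limit is fixed by continuity.
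\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
(a)$\Rightarrow$(b). Take $u \in \Fix(f)$, and take $t>1$ so large that $t^{-1}u \ll p \ll tu$ for all $p \in \Fix(f)$. For $\sigma = \pm1$, start the iteration at $x_0 = t^{-\sigma}u$. Subhomogeneity gives $\sigma(f(x_0)-x_0) \ge 0$, and the iterates are $d_T$-bounded because $f$ has a fixed point. By Lemma \ref{lem:monotone} they converge to some $p \in \Fix(f)$, so
$$v_0+\cdots+v_{N-1} = \sigma(x_N-x_0) \longrightarrow \sigma(p-x_0) \in \inter{C}.$$
For large $N$ this sum lies in $\inter{C}$, and then $v_N \gg 0$ by Lemma \ref{lem:sum}. That is, $f(x_N) \gg x_N$ when $\sigma = 1$, and $f(x_N) \ll x_N$ when $\sigma = -1$.

(b)$\Rightarrow$(a). Here we follow the comparison argument of \cite[Lemma 4.5]{Lins23}. We claim that if $w,z \in \inter{C}$ satisfy $f(w) \ge aw$ and $f(z) \le bz$ with $a>b>0$, then $w \le z$. Otherwise $s = M(w/z)>1$, and
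$$aw \le f(w) \le f(sz) \le sf(z) \le sbz$$
gives the contradiction $M(w/z) \le sb/a<s$.

The points in (b) satisfy $f(x) \ge ax$ and $f(y) \le by$ for some $a>1>b>0$. The claim shows that $x \le y$, and also that $x \le p \le y$ for every fixed point $p$. Hence $\Fix(f)$ lies in the $d_T$-bounded set $[x,y]$. This set is convex and $f$ maps it into itself, so it contains the Krasnoselskii iterates of $x$. They converge to a fixed point by Lemma \ref{lem:monotone}.

(b)$\Leftrightarrow$(c). The relation $f(x) \gg x$ is equivalent to $m(f(x)/x)>1$, and $f(y) \ll y$ is equivalent to $M(f(y)/y)<1$.
\end{proof}

\end{document}
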